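\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\BC}{\mathbb C}\newcommand{\BP}{\mathbb P}\newcommand{\BZ}{\mathbb Z}
\newcommand{\BN}{\mathbb N}\newcommand{\BQ}{\mathbb Q}
\newcommand{\CE}{\mathcal E}\newcommand{\CO}{\mathcal O}
\newcommand{\CV}{\mathcal V}\newcommand{\CB}{\mathcal B}
\newcommand{\sL}{\mathsf L}\newcommand{\sR}{\mathsf R}\newcommand{\sG}{\mathsf G}
\newcommand{\sH}{\mathsf H}\newcommand{\sD}{\mathsf D}
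\newcommand{\sE}{\mathsf E}\newcommand{\sF}{\mathsf F}
\newcommand{\bi}{\mathbf i}\newcommand{\bj}{\mathbf j}\newcommand{\ff}{\mathbf f}
\newcommand{\eps}{\varepsilon}\newcommand{\gr}{\mathrm{gr}}
\newcommand{\tw}[1]{\langle #1\rangle}
\DeclareMathOperator{\Ul}{Ul}\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Sym}{Sym}\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}\DeclareMathOperator{\res}{res}

\title{The derived core of KLR and Verma modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Hase-Liu--Zhou extended the KLR algebra to a sheaf $\CE$ on a product of projective spaces, whose global sections form the $\mathfrak{sl}_2$-core of Elias--Qi. We show in types $ADE$ that the \emph{derived} global sections of $\CE$ are derived Morita equivalent to a finite-dimensional algebra of finite global dimension. These algebras give a smooth and proper categorification of every Verma module of integral highest weight, in which the raising operators are cohomology on $\BP^1$ and the Shapovalov form is an Euler form. They control all coherent $\CE$-modules through an analogue of Beilinson's theorem. Their simple modules give a basis of the half quantum group which differs from the canonical basis, and which contains a monomial exactly when Lusztig's linear inequalities hold.
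\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The KLR algebras $R_\alpha$ of Khovanov--Lauda \cite{KL} and Rouquier \cite{Ro} categorify Lusztig's integral form $\ff$ of the half quantum group. In symmetric types their indecomposable projectives give the canonical basis \cite{VV}. In finite type they have finite global dimension \cite{Ka,Mc}, but they are infinite-dimensional. Their cyclotomic quotients are finite-dimensional, but these lose the monoidal product and categorify only integrable representations \cite{KK}. Verma modules were categorified by Naisse--Vaz \cite{NV}, who enlarge KLR by new generators and work with infinite-dimensional dg algebras and topological Grothendieck groups.

A different way to make KLR smaller comes from its symmetries. Elias--Qi \cite{EQ} completed a derivation of Khovanov--Qi \cite{KQ} to an action of $\mathfrak{sl}_2$ on $R_\alpha$. The largest finite-dimensional submodule, called the core, is a subalgebra. In one color it is a matrix algebra, and Khovanov--Martinez--Zhou \cite{KMZ} used it to give a ``minimal categorification'' of divided powers.

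Hase-Liu--Zhou \cite{HZ} then realized the core in type $A$ as the global sections of a coherent sheaf of algebras $\CE_\alpha$ on a projective variety $X_\alpha$, whose sections on an affine chart are $R_\alpha$. They asked whether this geometry leads to a minimal categorification in higher rank. They also noticed that the Grothendieck group of the core is already too large for $\alpha=2\alpha_1+\alpha_2$. In this paper we replace the core by the \emph{derived core} $R\Gamma(X_\alpha,\CE_\alpha)$. It has the right Grothendieck group, it is smooth and proper, and the whole quantum group acts on it.

\subsection{Main results}
We work over $\BC$ in types $ADE$. Fix $\alpha=\sum n_i\alpha_i$ and put $n=\sum n_i$. A coherent $\CE_\alpha$-module $M$ has one component $M_\bi$ for each word $\bi$ of weight $\alpha$, and this component is a sheaf on $(\BP^1)^n$. We call $M$ \emph{Ulrich} if every $M_\bi$ is constant in the last variable. Ulrich modules form an abelian category $\Ul_\alpha$, and induction $\circ$ makes $\bigoplus_\alpha\Ul_\alpha$ monoidal. We write $M(\lambda)$ for the twist of $M$ by the line bundle attached to a weight $\lambda$.

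\begin{maintheorem}[\ref{thm:finite}, \ref{thm:K0}, \ref{thm:beilinson}]\label{thm:A}
The category $\Ul_\alpha$ is the category of finite-dimensional modules over a finite-dimensional graded algebra $A_\alpha$ of global dimension at most $n$. The derived core is derived Morita equivalent to $A_\alpha$. The functors $(M,N)\mapsto M\circ N(\rho)$ give a semiorthogonal decomposition
\[D^b(\CE_\alpha)=\big\langle D^b(A_\beta\otimes A_\gamma)\big\rangle_{\beta+\gamma=\alpha}.\]
\end{maintheorem}

The graded Grothendieck groups of the $A_\alpha$ add up to $\ff$. To make the other half of the quantum group act, let $\sL_iM$ be the part of $M$ on which the first string has color $i$. The dot on that string is a point of $\BP^1$. Write $p$ for the map forgetting this point and $\tw{k}$ for the twist by $\CO_{\BP^1}(k)$.

\begin{maintheorem}[\ref{thm:verma}, \ref{thm:singular}, \ref{thm:weyl}]\label{thm:B}
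For every integral weight $\lambda$, the functors
\[\sF_iM=M\circ\CE_{\alpha_i},\qquad \sE_iM=Rp_*\big(\sL_iM\tw{-\lambda_i-1}\big)[1]\]
on $\bigoplus_\alpha D^b(A_\alpha\text{-}\mathrm{gmod})$ categorify the quantum Verma module of highest weight $\lambda$. The Euler form $\chi(M,N(-\lambda-\rho))$ is the Shapovalov form, up to a sign and reversal of words. If $\lambda+\rho$ is dominant, the singular vectors of weights $w\cdot\lambda$ lift to simple objects. If $\lambda$ is dominant, a Serre quotient categorifies the irreducible module by exact functors.
\end{maintheorem}

Note that the categories in Theorem \ref{thm:B} do not depend on $\lambda$. Only the line bundle on $\BP^1$ does.

The simple $A_\alpha$-modules give a basis of $\ff$, which we call the \emph{Ulrich basis}. Lusztig \cite{Lu2} proposed linear inequalities meant to detect when a monomial lies in the canonical basis. They suffice in low rank \cite{Lu2,Ma}, but not in general \cite{Re}. For the Ulrich basis they are exactly right.

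\begin{maintheorem}[\ref{thm:tight}, \ref{ex:D4}]\label{thm:C}
A monomial $f_{i_1}^{(c_1)}\cdots f_{i_s}^{(c_s)}$ with positive exponents lies in the Ulrich basis if and only if
\begin{equation}\label{eq:lusztig}
c_k+c_{k'}\le\sum_{k<l<k',\ i_l\text{ adjacent to }i_k}c_l
\end{equation}
for all consecutive occurrences $k<k'$ of the same color. The Ulrich basis differs from the canonical basis in type $D_4$.
\end{maintheorem}

The main new ingredient is a degree formula, Proposition \ref{prop:casimir}, which plays the role of the Casimir operator. It says that a suitable sum of Euler characteristics along the first variable equals $\frac12(\alpha,\alpha)$ times the rank of the module. In finite type this number is positive, so Ulrich modules have many sections. This bounds the size of injective hulls.

\subsection{The motivating example in one color}
For $\mathfrak{sl}_2$ we have $X_\alpha=\BP^n$, and $\CE_\alpha$ is a trivial bundle of matrix algebras \cite{HZ}. There is one simple Ulrich module $P^{(n)}$, and $A_\alpha=\BC$. Thus $\bigoplus\Ul_\alpha$ is the category of \cite{KMZ}, and Theorem \ref{thm:A} is a form of Beilinson's theorem \cite{Be}. The functors of Theorem \ref{thm:B} are
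\[\sF P^{(n)}=\Sym^n\BC^2\otimes P^{(n+1)},\qquad
\sE P^{(n)}=R\Gamma\big(\BP^1,\CO(n-\lambda-2)\big)[1]\otimes P^{(n-1)}.\]
The graded Euler characteristics of the two coefficients are $[n+1]$ and $[\lambda-n+1]$. The change of sign in the second, as one moves down a Verma module, is the passage from $H^1$ to $H^0$. Line bundles on projective spaces were used by Khovanov \cite{Kh} in a related way to categorify the Cartan part of quantum $\mathfrak{sl}_2$.

\subsection{Outline}
Section \ref{sec:klr} lists the facts about KLR that we use, and Section \ref{sec:sheaf} introduces Ulrich modules. We construct $A_\alpha$ in Section \ref{sec:finite} and describe its simple modules in Section \ref{sec:simples}. Sections \ref{sec:beilinson}, \ref{sec:tight} and \ref{sec:verma} finish the proofs of Theorems \ref{thm:A}, \ref{thm:C} and \ref{thm:B}.

\subsection{Future directions}
We have not identified the Ulrich basis with a known basis. Is it dual, at $q=1$, to the Mirkovi\'c--Vilonen basis (see \cite{Kam})? What are the quiver and relations of $A_\alpha$? What survives outside finite type, where $(\alpha,\alpha)$ need not be positive?

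\section{A recollection of KLR}\label{sec:klr}

Fix an oriented $ADE$ diagram with vertex set $I$. Put $a_{ij}=(\alpha_i,\alpha_j)$ and $\lambda_i=(\lambda,\alpha_i)$. The algebra $R_\alpha$ acts faithfully on $\bigoplus_\bi\BC[y_1,\dots,y_n]1_\bi$, where $\bi$ runs over words of weight $\alpha$. It is generated by the projections $e_\bi$, the dots $y_k$, and the crossings
\begin{equation}\label{eq:pol}
\psi_k(h1_\bi)=\begin{cases}
\dfrac{h-s_kh}{y_k-y_{k+1}}\,1_\bi& i_k=i_{k+1},\\[6pt]
(y_k-y_{k+1})(s_kh)1_{s_k\bi}& i_{k+1}\to i_k,\\
(s_kh)1_{s_k\bi}&\text{otherwise.}
\end{cases}
\end{equation}
Dots have degree $2$, and a crossing of colors $i,j$ has degree $-a_{ij}$. We read diagrams upward. The space $e_\bj R_\alpha e_\bi$ is free over the dots, with one generator $\psi_w$ for each permutation $w$ taking $\bi$ to $\bj$. Induction and restriction are exact and preserve projectives \cite[\S2]{KL}.

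A \emph{test module} is a finite-dimensional \emph{right} $R_\alpha$-module on which the dots are nilpotent. Simple test modules are gradable. Let $L(i)$ be the one of weight $\alpha_i$. Let $e_{i*}$ be the sum of the $e_\bi$ with $i_1=i$, and let $\res_iL=Le_{i*}$, viewed as an $R_{\alpha-\alpha_i}$-module. Let $\eps_i(L)$ be the largest $m$ such that $Le_\bi\ne0$ for some word starting with $m$ copies of $i$.

We use the following results, transported when necessary by the horizontal and vertical reflections of diagrams.

\begin{enumerate}
\item[(K1)] The Grothendieck ring of graded projective modules is $\ff$, the $\BZ[q^{\pm1}]$-algebra generated by the divided powers $f_i^{(m)}$ \cite[Theorem 1.1]{KL}.
\item[(K2)] $R_\alpha$ has finite graded global dimension \cite{Ka,Mc}.
\item[(K3)] Every simple test module embeds in some $L(j_1)\circ\cdots\circ L(j_n)$. Indeed it embeds in a coinduced module, and coinduction is induction in the reverse order \cite[\S2]{LV}.
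\item[(K4)] There is a bijection $\tilde f_i$ from the simple test modules with $\eps_i=m$ to those with $\eps_i=m+1$. The module $L(i)\circ L$ has $\tilde f_iL$ as a composition factor once, and its other factors have $\eps_i\le m$. If $\eps_i(L)=0$, then $\res_i^m\tilde f_i^mL\cong L^{\oplus m!}$ \cite[\S3.2]{KL}.
\item[(K5)] Let $L$ be a simple test module of weight $\alpha-\alpha_i$, let $m\ge\eps_i(L)$, and write $\BC[x]=R_{\alpha_i}$. Then $Ly_1^me_{i*}=0$, and
\[\Theta\colon\BC[x]\circ L\to L\circ\BC[x],\qquad l\otimes w\mapsto l\otimes\psi_{n-1}\cdots\psi_1y_1^mw\]
is a homogeneous injection. Its cokernel is a test module whose composition factors have $\eps_i\le m$.
\end{enumerate}
The last statement is the exact sequence of Kang--Kashiwara \cite[Theorem 4.7]{KK}, for a cyclotomic weight $\Lambda$ with $\Lambda_i=m$ and the other $\Lambda_j$ large. We have combined it with the fact that a simple module factors through the cyclotomic quotient exactly when $\eps_j\le\Lambda_j$ for all $j$ \cite[\S2]{LV}.

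\section{The sheaf and its modules}\label{sec:sheaf}

\subsection{The KLR sheaf}
We recall the sheaf of \cite{HZ}, in a form which applies to all our types. Let $X=X_\alpha=\prod_i\Sym^{n_i}\BP^1$ and $Y=(\BP^1)^n$. A word $\bi$ gives a finite map $\pi_\bi\colon Y\to X$. The line bundle $\CO(\lambda)=\boxtimes_i\CO(\lambda_i)$ pulls back to $\CO(\lambda_{i_1},\dots,\lambda_{i_n})$. Let $U\subset X$ be the affine open set of divisors avoiding $\infty$, and let $o\in U$ be the point where all the divisors are supported at $0$. Put
\[\mathcal P=\bigoplus_\bi\pi_{\bi*}\CO\big(d_1(\bi),\dots,d_n(\bi)\big),\qquad
d_k(\bi)=\#\{l>k:i_l=i_k\}-\#\{l>k:i_l\to i_k\}.\]

An element $g\in\SL_2$ gives a \emph{chart}. It consists of the coordinate $y'=g(y)$, the open set $U'$ of divisors avoiding $y'=\infty$, and the frame $u^k$ of $\CO(k)$, where $u=g_{21}y+g_{22}$. The sets $U'$ cover $X$. In each chart, \eqref{eq:pol} defines a copy of $R_\alpha$ acting on $\mathcal P(U')$. Put $u_k=u(y_k)$. Since $y_k'-y_{k+1}'=(y_k-y_{k+1})/u_ku_{k+1}$, substitution in \eqref{eq:pol} gives
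\begin{equation}\label{eq:transition}
\psi_k'e_\bi=\begin{cases}u_k\psi_ku_{k+1}e_\bi& i_k=i_{k+1},\\
u_k^{a_{i_ki_{k+1}}}\psi_ke_\bi& i_k\ne i_{k+1}.\end{cases}
\end{equation}
In both cases a crossing of colors $i,j$ acquires the factor $u^{a_{ij}}$ on the string which moves left.

By \eqref{eq:transition}, the copies of $R_\alpha$ glue to an $\SL_2$-equivariant coherent sheaf of algebras $\CE=\CE_\alpha\subset\mathcal End(\mathcal P)$. In type $A$ this is the sheaf of \cite{HZ}, since both are $\SL_2$-stable and they agree on $U$. The diagonal torus induces the usual grading on $\CE(U)=R_\alpha$, and \emph{graded} will mean equivariant for this torus.

By a module we mean a coherent left $\CE$-module, and $D^b(\CE)$ is the bounded derived category of these. The dots make $M_\bi=e_\bi M$ a coherent sheaf on $Y$.

\subsection{Induction and restriction}
Formula \eqref{eq:transition} involves only the two strings that cross. Hence horizontal concatenation does not depend on the chart, and induction and restriction glue to exact adjoint functors. Restriction to $\CE_{\alpha_i}\boxtimes\CE_{\alpha-\alpha_i}$ gives a module $\sL_iM$ on $\BP^1\times X_{\alpha-\alpha_i}$. Restriction to $\CE_{\alpha-\alpha_i}\boxtimes\CE_{\alpha_i}$ gives a module $\sR_iM$ on $X_{\alpha-\alpha_i}\times\BP^1$. In both cases $p$ is the projection forgetting $\BP^1$.

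Put $P_i=\CE_{\alpha_i}=\CO_{\BP^1}$ and $P_\bi=P_{i_1}\circ\cdots\circ P_{i_n}=\CE e_\bi$. We have
\begin{equation}\label{eq:adj}
\RHom(P_i\circ N,M)=\RHom(N,Rp_*\sL_iM).
\end{equation}
Let $P_i^{(m)}$ be the sheaf $\mathcal P$ for the weight $m\alpha_i$. By \cite[\S\S2--3]{HZ} it is a trivial bundle $\CO\otimes V_m$ with $\dim_qV_m=[m]!$, and $\CE_{m\alpha_i}$ is its full endomorphism sheaf. So, equivariantly,
\begin{equation}\label{eq:divided}
P_i^{\circ m}\cong P_i^{(m)}\otimes V_m^*,\qquad \sL_iP_i^{(m)}=\CO(m-1)\boxtimes P_i^{(m-1)}.
\end{equation}

The twists in the next lemma are a sheaf form of the downfree characters of \cite{EQ}.

\begin{lemma}
If $M$ has weight $\beta$, there are natural equivariant exact sequences
\begin{gather}
0\to(\sL_iM)\circ N\to\sL_i(M\circ N)\to M\circ(\sL_iN)\tw{(\alpha_i,\beta)}\to0,\label{eq:M1}\\
0\to M\circ(\sR_iN)\to\sR_i(M\circ N)\to(\sR_iM)\circ N(\alpha_i)\to0.\label{eq:M2}
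\end{gather}
\end{lemma}
\begin{proof}
In each chart these are the Mackey sequences \cite[Proposition 2.18]{KL}. The first maps involve no crossings, so they glue.

The quotient in \eqref{eq:M1} is generated by the diagram which moves the first string of $N$ left across all the strings of $M$. Removing a crossing from this diagram gives an element of the submodule, so in the quotient dots slide through it freely. By \eqref{eq:transition}, a change of chart multiplies it by $u^{(\alpha_i,\beta)}$ on the moving string. This is the transition function of $\CO((\alpha_i,\beta))$.

In \eqref{eq:M2} it is the strings of $N$ that move left. Each one of color $j$ acquires $u^{a_{ij}}$, which gives the twist $N(\alpha_i)$.
\end{proof}

\subsection{Ulrich modules}
A bounded complex $C$ of coherent sheaves on $Z\times\BP^1$ is a pullback from $Z$ if and only if $Rp_*C\tw{-1}=0$ \cite{Or}. It follows that the coherent sheaves which are pullbacks are closed under kernels, cokernels and extensions. It also follows that a complex is a pullback if and only if its cohomology sheaves are.

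\begin{definition}
A module $M$ is \emph{Ulrich} if every $\sR_iM$ is a pullback along $p$. Equivalently, every $M_\bi$ is pulled back from the first $n-1$ factors of $Y$. Let $\Ul_\alpha$ be the category of Ulrich modules, with $\Ul_0$ the category of finite-dimensional vector spaces.
\end{definition}

The name refers to the vanishing $Rp_*\sR_iM\tw{-1}=0$, a relative form of the condition in \cite{ES}. The category $\Ul_\alpha$ is abelian and closed under extensions. It has finite-dimensional Hom spaces, since $X$ is projective. By \eqref{eq:M2}, a product of Ulrich modules is Ulrich. In particular $P_\bi$ and $P_i^{(m)}$ are Ulrich.

If $M$ is Ulrich, then so is
\[\sH_i^j(M,k)=R^jp_*\big(\sL_iM\tw{k}\big)\qquad(j=0,1),\]
by flat base change in the last variable. We abbreviate $\sG_iM=\sH_i^0(M,0)$. The functor $\sG_i$ is right adjoint to $P_i\circ-$.

\section{The finite-dimensional algebra}\label{sec:finite}

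\begin{theorem}\label{thm:finite}
The category $\Ul_\alpha$ is equivalent to $A_\alpha\text{-}\mathrm{mod}$ for a finite-dimensional algebra $A_\alpha$ of global dimension at most $n$. The functor $D^b(\Ul_\alpha)\to D^b(\CE_\alpha)$ is fully faithful, and its image consists of the complexes with Ulrich cohomology. Every Ulrich module is locally projective over $\CE_\alpha$.
\end{theorem}

Before proving this we study how the components of an Ulrich module are related.

\subsection{Rank and degree}
Put $\varphi_ke_\bi=\psi_ke_\bi$ if $i_k\ne i_{k+1}$, and $\varphi_ke_\bi=(1-(y_k-y_{k+1})\psi_k)e_\bi$ otherwise. Then $\varphi_kh=(s_kh)\varphi_k$ for polynomials $h$, and $\varphi_k^2e_\bi$ is $e_\bi$ or $\pm(y_k-y_{k+1})e_\bi$. A change of chart multiplies $\varphi_k$ on the left by $u_k^bu_{k+1}^{b'}$. Here $(b,b')=(1,-1)$ for equal colors, and $(b,b')=(a_{i_ki_{k+1}},0)$ otherwise. For every module $M$ we therefore get a map
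\begin{equation}\label{eq:intertwiner}
s_k^*M_\bi\otimes\CO(0,\dots,b,b',\dots,0)\to M_{s_k\bi},\qquad b-b'=a_{i_ki_{k+1}},
\end{equation}
which is an isomorphism away from the diagonal $y_k=y_{k+1}$.

\begin{lemma}\label{lem:free}
If $M$ is Ulrich, then the $M_\bi$ are vector bundles of a common rank $r(M)$. In particular $M$ has length at most $r(M)$ in $\Ul_\alpha$.
\end{lemma}
\begin{proof}
Consider the dimension of the fiber of $M_\bi$ at $z\in Y$. It does not depend on $z_n$. By \eqref{eq:intertwiner}, it does not change when two neighboring strings with different coordinates are exchanged.

Choose $z'$ whose coordinates are distinct and differ from those of $z$. Replace $z_n$ by $z_n'$ and move this string to the front. Then replace $z_{n-1}$ by $z'_{n-1}$, move that string to the front, and continue. After $n$ steps we reach the word $\bi$ and the point $z'$. So the fiber dimension of $M_\bi$ is constant, and $M_\bi$ is locally free. The ranks agree by \eqref{eq:intertwiner}.
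\end{proof}

\begin{proposition}\label{prop:casimir}
For every $M\in\Ul_\alpha$,
\[\sum_in_i\Big(r\big(\sH^0_i(M,0)\big)-r\big(\sH^1_i(M,0)\big)\Big)=\frac{(\alpha,\alpha)}2\,r(M).\]
\end{proposition}
\begin{proof}
Write $r=r(M)$. By the degree of the $k$-th string of $\bi$ we mean the degree of $M_\bi$ along the $k$-th factor of $Y$. The last string has degree $0$. By Riemann--Roch on a general line, if the first string has color $i$ then its degree $\delta_i$ satisfies
\[\delta_i+r=r\big(\sH^0_i(M,0)\big)-r\big(\sH^1_i(M,0)\big).\]

The determinant of \eqref{eq:intertwiner} vanishes only on the diagonal, which has degree one on each of the two crossing strings. Let $\nu$ be its order of vanishing, and let $i,j$ be the two colors. The string moving left gains degree $g=rb+\nu$. The other string gains $rb'+\nu=g-ra_{ij}$, and the remaining degrees do not change. So the sum of all the degrees changes by $2g-ra_{ij}$.

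Now move the last string to the front, and do this $n$ times. A string of color $i$ gains $\delta_i$ in total on its way to the front, and every pair of strings crosses twice. We end at the word we started with, so
\[0=2\sum_in_i\delta_i-r\sum_{k\ne l}a_{i_ki_l}=2\sum_in_i\delta_i-r\big((\alpha,\alpha)-2n\big).\]
This is the claim.
\end{proof}

For $\alpha\ne0$ we have $(\alpha,\alpha)\ge2$, and hence $r(M)\le\sum_in_i\,r(\sG_iM)$. Since $\Hom(P_\bi,M)=\sG_{i_n}\cdots\sG_{i_1}M$, iterating gives
\begin{equation}\label{eq:bound}
r(M)\le n!\sum_\bi\dim\Hom(P_\bi,M).
\end{equation}
In particular, \emph{every simple Ulrich module is a quotient of some $P_\bi$}. So there are finitely many simples in each weight.

\subsection{Proof of Theorem \ref{thm:finite}}
\emph{Injective hulls.} Let $S$ be simple, and let $M$ be an Ulrich module with socle $S$. Then $\dim\Hom(P_\bi,M)$ is at most the length of $P_\bi$. By \eqref{eq:bound}, the length of $M$ is bounded. Choose such a module $J$ of maximal length. A nonsplit extension $0\to J\to J'\to T\to0$ with $T$ simple would again have socle $S$, so there is none. Hence $J$ is injective. Thus $\Ul_\alpha$ has an injective cogenerator, and it is the module category of a finite-dimensional algebra $A_\alpha$, which we take to be basic.

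\smallskip
\emph{Full faithfulness.} It suffices to show that $\Ext^j_\CE(M,J)=0$ for $j>0$, when $M$ is Ulrich and $J$ is injective in $\Ul_\alpha$. For $j=1$ this holds because $\Ul_\alpha$ is closed under extensions. For the rest we use induction on $n$.

The module $\sG_iJ$ is injective in $\Ul_{\alpha-\alpha_i}$, because $\sG_i$ has an exact left adjoint. Put $C=\sH_i^1(J,0)$, so that there is a triangle $\sG_iJ\to Rp_*\sL_iJ\to C[-1]$. By \eqref{eq:adj} and induction,
\[\Ext_\CE^j(P_i\circ N,J)\cong\Ext_\CE^{j-1}(N,C)\qquad(j\ge1)\]
for every Ulrich module $N$. Taking $j=1$ and $N=C$ gives $C=0$. Hence $\Ext_\CE^j(P_\bi,J)=0$ for all $\bi$ and all $j>0$.

Each simple $S$ fits in an exact sequence $0\to K\to P_\bi\to S\to0$ of Ulrich modules. So $\Ext^j_\CE(S,J)$ is a quotient of $\Ext_\CE^{j-1}(K,J)$, and induction on $j$ proves the vanishing. The description of the image follows by truncation.

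\smallskip
\emph{Local projectivity.} Let $S$ be simple. For $H=L(j_1)\circ\cdots\circ L(j_n)$ and $d>0$, Lemma \ref{lem:free} gives
\[\Tor_d^{R_\alpha}(H,S(U))=\Tor_d^{\BC[y]}(\BC,e_\bj S(U))=0.\]
By (K2) there is a largest $d$ such that $\Tor_d(L,S(U))\ne0$ for some simple test module $L$. An embedding $L\subset H$ as in (K3) induces an injection on $\Tor_d$, so $d=0$. The simple test modules are exactly the simple right modules of the stalk $\CE_o$. Therefore $S$ is projective at $o$.

The group $\SL_2(\BC)$ permutes the finitely many simples and has no nontrivial finite quotient, so it fixes each of them. The locus where $S$ is not projective is thus closed and $\SL_2$-stable. If it were nonempty, it would contain a point fixed by the Borel subgroup stabilizing $0$. The only such point is $o$. So $S$ is locally projective, and hence so is every Ulrich module.

Finally, $\Ext^j_\CE(M,N)=H^j(X,\mathcal Hom_\CE(M,N))$ for Ulrich $M$. This vanishes for $j>\dim X=n$, which bounds the global dimension. \qed

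\section{Slopes and simple modules}\label{sec:simples}

For a test module $L$ and an Ulrich module $M$, put $\omega_L(M)=L\otimes_{R_\alpha}M(U)$. By local projectivity this is exact in both variables. If $M\ne0$, then $\omega_L(M)\ne0$ for some simple $L$, because $M_o\ne0$.

\begin{remark}
A nonzero global section of $\CE$ acts on the Ulrich module $\CE=\bigoplus P_\bi$ with nonzero image. By exactness, it acts nontrivially on some simple test module. So $\CE(X)$ meets the graded Jacobson radical trivially. In view of \cite[Theorem A]{HZ}, this is the conjecture of \cite{EQ} for these algebras. We will not need it.
\end{remark}

Define
\[\eps_i(M)=\min\{\eps_i(L):L\text{ simple},\ \omega_L(M)\ne0\},\qquad\eps_i(0)=\infty.\]
This is the minimum of $\eps_i$ over the composition factors of $M$. Since $\omega_L(P_i\circ N)=\omega_{\res_iL}(N)$, we have
\begin{equation}\label{eq:epsup}
\eps_i(P_i^{(m)}\circ N)\ge m+\eps_i(N).
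\end{equation}

\subsection{Bundles on the first string}
Let $M\in\Ul_\alpha$, and let $L$ be a simple test module of weight $\alpha-\alpha_i$. Restrict $\sL_iM$ to $\BP^1\times U$ and tensor with $L$ over $R_{\alpha-\alpha_i}$. Since $\sL_iM$ is locally projective, the result is a vector bundle $\CV_{i,L}(M)$ on $\BP^1$. Its fiber at $0$ is $\omega_{L(i)\circ L}(M)$. The \v Cech complex of $\sL_iM\tw k$ along $\BP^1$ consists of flat $R_{\alpha-\alpha_i}$-modules, and its cohomology is projective. So
\begin{equation}\label{eq:basechange}
\omega_L\big(\sH^j_i(M,k)\big)=H^j\big(\BP^1,\CV_{i,L}(M)\tw k\big).
\end{equation}

\begin{lemma}\label{lem:slope}
Let $m\ge\eps_i(L)$. Every line bundle summand of $\CV_{i,L}(M)$ has degree at most $m$. If $\eps_i(M)>m$, they all have degree exactly $m$.
\end{lemma}
\begin{proof}
Define $\CV^r$ in the same way from $\sR_iM$. It is a trivial bundle, because $M$ is Ulrich. Tensoring the map $\Theta$ of (K5) with the projective module $M(U)$ gives an injection from the sections of $\CV_{i,L}(M)$ over $\{x\ne\infty\}$ to those of $\CV^r$.

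Dots slide freely through the crossings of $\Theta$. Indeed, an error term is obtained by omitting some crossings. If $\psi_k$ is the omitted one with the smallest index, then $\psi_{k-1}\cdots\psi_1y_1^me_{i*}$ commutes past the remaining crossings and acts on $L$, where it is zero. In particular our injection is $\BC[x]$-linear.

Now repeat the construction in the chart $y'=y/(1+y)$, which contains $o$, to get $\Theta'$. By \eqref{eq:transition},
\[\Theta'=z\cdot u(x)^{-m}\,\Theta,\qquad u=1+y,\]
where $z$ is the product of the factors $u^{a_{ij}}$ on the strings of $L$. The element $z$ is central and takes the value $1$ at $o$, so it acts on $L$ as the identity. Hence $\Theta$ and $\Theta'$ glue to an injection
\[\CV_{i,L}(M)\tw{-m}\hookrightarrow\CV^r\]
on $\BP^1$. This proves the first claim.

In either chart the coordinate acts nilpotently on the cokernel in (K5), for degree reasons. So the cokernel of our injection is supported at $0$, and it equals $\omega_{\operatorname{coker}\Theta}(M)$. By (K5) it vanishes when $\eps_i(M)>m$.
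\end{proof}

Together with \eqref{eq:basechange}, the first claim gives
\begin{equation}\label{eq:epsH}
\eps_i\big(\sH_i^0(M,-k)\big)\ge k\qquad(k\ge0).
\end{equation}

\subsection{The simple modules}
Parts (a) and (b) below have the same form as the crystal theory in \cite[\S3.2]{KL}, which goes back to Kleshchev and Grojnowski--Vazirani. Part (c) reads $\eps_i$ off from the largest slope along the first string.

\begin{proposition}\label{prop:crystal}
Let $S$ and $S'$ denote simple Ulrich modules.
\begin{enumerate}
\item[(a)] If $\eps_i(S)=m$, then $S$ is a quotient of $P_i^{(m)}\circ S'$ for some $S'$ with $\eps_i(S')=0$.
\item[(b)] If $\eps_i(S')=0$, then $P_i^{(m)}\circ S'$ has a simple head with $\eps_i=m$, and its radical has $\eps_i>m$.
\item[(c)] For $k\ge0$, we have $\sH_i^0(S,-k)\ne0$ if and only if $\eps_i(S)>k$.
\end{enumerate}
\end{proposition}
\begin{proof}
Let $\ell_m(M)$ be the function $L\mapsto\dim\omega_{\tilde f_i^mL}(M)$ on simple test modules with $\eps_i(L)=0$. It is nonnegative and additive in $M$, and $\eps_i(M)$ is the least $m$ with $\ell_m(M)\ne0$. By (K4) and \eqref{eq:divided}, $\ell_m(P_i^{(m)}\circ N)=\ell_0(N)$.

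Suppose that $\eps_i(M)\ge m\ge1$ and $\eps_i(L)\le m-1$. By Lemma \ref{lem:slope} and (K4),
\begin{equation}\label{eq:top}
\CV_{i,L}(M)\cong\CO(m-1)^{\oplus\dim\omega_{\tilde f_iL}(M)}.
\end{equation}
Taking sections gives $\eps_i(\sG_iM)\ge m-1$ and $\ell_{m-1}(\sG_iM)=m\,\ell_m(M)$. By \eqref{eq:divided}, $\sG_i^m$ is a sum of $m!$ copies of a right adjoint $\sG_i^{(m)}$ of $P_i^{(m)}\circ-$. Hence
\begin{equation}\label{eq:lead}
\ell_0(\sG_i^{(m)}M)=\ell_m(M)\qquad\text{whenever }\eps_i(M)\ge m.
\end{equation}

(a) By \eqref{eq:lead}, $\sG_i^{(m)}S\ne0$. A simple submodule $S'$ of it gives a surjection $P_i^{(m)}\circ S'\to S$, and \eqref{eq:epsup} forces $\eps_i(S')=0$.

(b) Let $T$ be any simple quotient of $P_i^{(m)}\circ S'$. Then $\eps_i(T)\ge m$, and $S'$ embeds in $\sG_i^{(m)}T$. Therefore
\[\ell_0(S')\le\ell_0(\sG_i^{(m)}T)=\ell_m(T)\le\ell_m(P_i^{(m)}\circ S')=\ell_0(S').\]
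As $\ell_0(S')\ne0$, we get $\eps_i(T)=m$. The kernel of the map to $T$ has $\ell_m=0$, so it has $\eps_i>m$. A second summand of the head would be a quotient of this kernel with $\eps_i=m$, which is impossible.

(c) If $\eps_i(S)=m>k$, then \eqref{eq:top} is nonzero for some $L$, and it has sections after twisting by $-k$. Conversely, suppose that $N=\sH_i^0(S,-k)\ne0$. Multiplying by a nonzero section of $\CO(k)$ embeds $N$ in $\sG_iS$, so $S$ is a quotient of $P_i\circ N$. Now \eqref{eq:epsup} and \eqref{eq:epsH} give $\eps_i(S)>k$.
\end{proof}

\subsection{The Grothendieck group}
Every simple of nonzero weight is a quotient of some $P_\bi$, so it has $\eps_i>0$ for some $i$. The radical of an $\SL_2$-equivariant Ulrich module is $\SL_2$-stable. By Proposition \ref{prop:crystal} and induction on the weight, every simple $S$ therefore has an $\SL_2$-equivariant structure. This structure is unique, because $\SL_2$ has no nontrivial characters. We use it to grade $S$.

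Let $\Ul_\alpha^\gr$ be the category of graded Ulrich modules. The socle layers of a graded module have the form $\bigoplus_SS\otimes W_S$ for graded vector spaces $W_S$. These are $\SL_2$-modules if the module is $\SL_2$-equivariant. So $K_0(\Ul_\alpha^\gr)$ is free over $\BZ[q^{\pm1}]$ on the classes $[S]$.

The groups $\Ext^j_\CE$ between graded modules are graded, and their degree zero parts are the equivariant Ext groups. Thus in the proof of Theorem \ref{thm:finite} we may build injective hulls from homogeneous extension classes. This grades $A_\alpha$, identifies $\Ul_\alpha^\gr$ with $A_\alpha\text{-}\mathrm{gmod}$, and proves the graded version of that theorem.

\begin{theorem}\label{thm:K0}
The modules $P_\bi$ generate $D^b(\Ul_\alpha)$ as a thick subcategory. Consequently $D^b(A_\alpha)$ is the category of perfect modules over $R\Gamma(X,\CE_\alpha)$. The map $[M]\mapsto[M(U)]$ is a ring isomorphism
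\[\bigoplus_\alpha K_0(\Ul_\alpha^\gr)\cong\ff.\]
The classes of the simples are bar-invariant, and their structure constants are characters of $\SL_2$-modules.
\end{theorem}
\begin{proof}
Use Proposition \ref{prop:crystal}(a),(b) and descending induction on $\eps_i$. Every simple with $\eps_i\ge m$ lies in the triangulated subcategory generated by the modules $P_i^{(m')}\circ S'$ with $m'\ge m$. Moreover its class is a combination of their classes with bar-invariant coefficients. By induction on the weight, the products of divided powers generate $D^b(\Ul_\alpha)$ and span $K_0$, and each $[S]$ is a bar-invariant combination of them. These products are summands of the $P_\bi$. Since $\CE=\bigoplus P_\bi$ has derived endomorphism algebra $R\Gamma(X,\CE)^{\mathrm{op}}$, the first two claims follow. The structure constants are the characters of the spaces $W_S$ for a product of simples.

By (K1) our map to $\ff$ is a surjective ring homomorphism. Its source is torsion-free, and over $\BQ(q)$ it is generated by the $[P_i]$. For injectivity it is therefore enough that the $[P_i]$ satisfy the quantum Serre relations. If $a_{ij}=0$, the crossing is an isomorphism $P_{ij}\cong P_{ji}$ by \eqref{eq:transition}.

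Let $a_{ij}=-1$. The weight space $\ff_{2\alpha_i+\alpha_j}$ has rank two, so it suffices to show that there are at most two simples of this weight. The modules $P_j$, $P_{ij}$, $P_{ji}$ and $P_j\circ P_i^{(2)}$ have rank one, so they are simple. Also $\eps_i(P_{ij})>0$. By (a) and (b), there is at most one simple of weight $2\alpha_i+\alpha_j$ with $\eps_i=2$, and at most one with $\eps_i=1$. A simple with $\eps_i=0$ would be a quotient of $P_{jii}$, and hence would be $P_j\circ P_i^{(2)}$. But \eqref{eq:M1} gives $\sL_i(P_j\circ P_i^{(2)})=\CO\boxtimes P_{ji}$, so this module has $\eps_i>0$ by (c).
\end{proof}

\section{Beilinson's theorem for the KLR sheaf}\label{sec:beilinson}

For $\beta+\gamma=\alpha$, let $\CB_{\beta,\gamma}\subset D^b(\CE_\alpha)$ be the thick subcategory generated by the modules $M\circ N(\rho)$ with $M\in\Ul_\beta$ and $N\in\Ul_\gamma$.

\begin{theorem}\label{thm:beilinson}
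We have $\CB_{\beta,\gamma}\simeq D^b(A_\beta\otimes A_\gamma)$. There are no nonzero morphisms from $\CB_{\beta,\gamma}$ to $\CB_{\beta',\gamma'}$ unless $\gamma'-\gamma\in\BN I$. These subcategories generate $D^b(\CE_\alpha)$.
\end{theorem}
\begin{proof}
The right adjoint of $-\circ P_i(\rho)$ is $\sD_iC=Rp_*\sR_iC\tw{-1}$. The complexes killed by every $\sD_i$ are those with Ulrich cohomology. If $M'$ is Ulrich, the last term of \eqref{eq:M2} for $M'\circ C$ is a pullback along $p$. So the natural map $M'\circ\sD_iC\to\sD_i(M'\circ C)$ is an isomorphism for every complex $C$. For a word $\bj=(j_1,\dots,j_s)$ of weight $\gamma$ we obtain
\[\RHom\big(M\circ P_\bj(\rho),M'\circ C\big)=\RHom\big(M,M'\circ\sD_{j_1}\cdots\sD_{j_s}C\big).\]
If $C$ has weight $\gamma'$, this vanishes unless $\gamma'-\gamma\in\BN I$. If $\gamma'=\gamma$, then $\sD_{j_1}\cdots\sD_{j_s}C=\RHom(P_\bj(\rho),C)$.

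The $P_\bj$ generate $D^b(\Ul_\gamma)$, so semiorthogonality follows. It also follows that, for $\gamma'=\gamma$, the map
\[\RHom(M,M')\otimes\RHom(N,N')\to\RHom\big(M\circ N(\rho),M'\circ N'(\rho)\big)\]
is an isomorphism for all Ulrich $M,M',N,N'$.

Take $M$ and $N$ to be the basic projective generators, and put $T=M\circ N(\rho)$. By finite global dimension $T$ generates $\CB_{\beta,\gamma}$. It has no higher self-extensions, so $\CB_{\beta,\gamma}\simeq D^b(A_\beta\otimes A_\gamma)$. As $T$ is locally projective, $\RHom(T,C)$ is finite-dimensional, and hence perfect, for every $C\in D^b(\CE_\alpha)$. So the inclusion of $\CB_{\beta,\gamma}$ has a right adjoint.

It remains to show that a complex $C$ which is right orthogonal to every $\CB_{\beta,\gamma}$ is zero. By adjunction, $\sD_iC$ is right orthogonal to all the $M\circ N(\rho)$ of weight $\alpha-\alpha_i$. By induction on $n$ it vanishes. So $C$ has Ulrich cohomology and lies in $\CB_{\alpha,0}$, whence $C=0$.
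\end{proof}

\section{Tight monomials}\label{sec:tight}

Let $M=P_{i_1}^{(c_1)}\circ\cdots\circ P_{i_s}^{(c_s)}$ with all $c_k>0$, and put
\[m_k=c_k+\sum_{l<k}a_{i_ki_l}c_l.\]
Let $M^k$ be the same product with $c_k$ lowered by one. By \eqref{eq:divided} and \eqref{eq:M1}, $\sL_iM$ has a filtration with quotients
\begin{equation}\label{eq:filtration}
\CO(m_k-1)\boxtimes M^k\qquad(i_k=i).
\end{equation}
For consecutive occurrences $k<k'$ of a color, Lusztig's inequality \eqref{eq:lusztig} says precisely that $m_{k'}\le m_k$.

\begin{theorem}\label{thm:tight}
The Ulrich module $M$ is simple if and only if all the inequalities \eqref{eq:lusztig} hold.
\end{theorem}
\begin{proof}
Write $M=P_i^{(c)}\circ M'$, where $i=i_1$ and $c=c_1=m_1$.

Suppose the inequalities hold. By induction on $s$, the module $M'$ is simple. Let $S\subset M$ be a simple submodule. By \eqref{eq:filtration} we have $\sH_i^0(M,-c)=0$, so $\eps_i(S)\le c$ by Proposition \ref{prop:crystal}(c). On the other hand, $\eps_i(S)\ge c+\eps_i(M')$ by \eqref{eq:epsup}. Hence $\eps_i(M')=0$ and $\eps_i(S)=c$. By Proposition \ref{prop:crystal}(b), $M$ has a simple head and $S$ is not contained in its radical. So $S=M$.

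Conversely, suppose that $M$ is simple and that \eqref{eq:lusztig} fails for some $k<k'$. Induction is exact and takes nonzero modules to nonzero modules, so every consecutive subproduct of $M$ is simple. We may therefore assume that $k=1$ and $k'=s$. Then $\sL_iM\tw{-c}$ has two quotients in \eqref{eq:filtration}, of degrees $-1$ and $m_s-m_1-1\ge0$. Hence $\sH_i^0(M,-c)\ne0$, and $\eps_i(M)>c$ by (c). By (b), the simple module $M'$ has $e=\eps_i(M')>0$.

By (a) and (b), $M'$ is the head of some $P_i^{(e)}\circ S'$ with $\eps_i(S')=0$. Forget the grading and work modulo classes of simples with $\eps_i>c+e$. Then
\[[M]\equiv[P_i^{(c)}\circ P_i^{(e)}\circ S']=\binom{c+e}{c}[P_i^{(c+e)}\circ S'].\]
So the head of $P_i^{(c+e)}\circ S'$ occurs at least twice in $M$, a contradiction.
\end{proof}

\begin{example}\label{ex:D4}
In type $D_4$, let $0$ be the trivalent vertex. The monomial
\[b=f_0f_1f_2f_3f_0^{(2)}f_1f_2f_3f_0\]
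satisfies \eqref{eq:lusztig}, so it lies in the Ulrich basis. The word $\bj=(0,1,2,3,0)$ has weight the highest root $\theta$, and $[2]b=[P_{\bj\bj}]$.

If $b$ were canonical, Lusztig's form would satisfy $(b,b)\in1+q\BZ[[q]]$ \cite[\S14.2]{Lu1}. The space $e_{\bj\bj}R_{2\theta}e_{\bj\bj}$ has graded dimension $[2]^2(b,b)$ \cite{KL}, so it would be one-dimensional in degree $-2$. But it has two basis elements of that degree: the crossing $\psi_5$, and the diagram exchanging the two copies of $\bj$, whose degree is $-(\theta,\theta)$. So $b$ is not canonical.
\end{example}

\section{Verma modules}\label{sec:verma}

Fix an integral weight $\lambda$. Let $\Delta(\lambda)=\ff v_\lambda$ be the integral form of the quantum Verma module. Its Shapovalov form is the bilinear form determined by $\langle v_\lambda,v_\lambda\rangle=1$ and $\langle f_iv,v'\rangle=\langle v,e_iv'\rangle$. Let $*$ be the linear anti-automorphism of $\ff$ fixing the $f_i$. By Theorem \ref{thm:K0}, the map $[M]\mapsto[M]^*v_\lambda$ identifies $\bigoplus_\alpha K_0(\Ul_\alpha^\gr)$ with $\Delta(\lambda)$.

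By Theorem \ref{thm:finite}, the formulas
\[\sF_iM=M\circ P_i,\qquad\sE_iM=\sE_i^\lambda M=Rp_*\big(\sL_iM\tw{-\lambda_i-1}\big)[1]\]
define endofunctors of $\bigoplus_\alpha D^b(\Ul_\alpha^\gr)$. Put $\chi(M,N)=\sum_j(-1)^j\dim_q\Ext^j_\CE(M,N)$.

\subsection{The action and the Shapovalov form}

\begin{theorem}\label{thm:verma}
Let $M,N\in D^b(\Ul_\alpha^\gr)$ and $\mu=\lambda-\alpha$. There are natural isomorphisms $\sF_j\sE_i\cong\sE_i\sF_j$ for $i\ne j$, and natural distinguished triangles
\[\sF_i\sE_iM\to\sE_i\sF_iM\to R\Gamma\big(\BP^1,\CO(-\mu_i-1)\big)[1]\otimes M.\]
The functors $\sE_i,\sF_i$ act on $\Delta(\lambda)$ as $e_i,f_i$. Moreover
\[\chi\big(M,N(-\lambda-\rho)\big)=(-1)^n\big\langle\overline{[M]}\,v_\lambda,\ [N]^*v_\lambda\big\rangle.\]
\end{theorem}
\begin{proof}
Take $N=P_j$ in \eqref{eq:M1}. The last term is zero if $i\ne j$, and is $\CO((\alpha_i,\alpha))\boxtimes M$ if $i=j$. Twisting by $-\lambda_i-1$ and pushing forward gives the isomorphisms and the triangles.

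For every integer $d$, the graded Euler characteristic of $\CO(d)$ is $[d+1]$. So the last term of the triangle has class $[\mu_i][M]$. It is clear that $\sF_i$ acts as $f_i$. The operator induced by $\sE_i$ kills $v_\lambda$ and has the same commutators with the $f_j$ as $e_i$ does. Hence it is $e_i$.

Both sides of the last formula are antilinear in $[M]$, so we may take $M=P_\bi$. By \eqref{eq:adj},
\[\RHom\big(P_\bi,N(-\lambda-\rho)\big)=\sE_{i_n}\cdots\sE_{i_1}N[-n].\]
Its Euler characteristic is $(-1)^n\langle v_\lambda,e_{i_n}\cdots e_{i_1}[N]^*v_\lambda\rangle$, as required.
\end{proof}

At $\lambda=-\rho$ the twist disappears, and we obtain the Euler form of $A_\alpha$ itself. The Euler matrix of the simple modules is inverse to the matrix of composition multiplicities of their injective hulls. This gives a positivity statement about the quantum group alone.

\begin{corollary}\label{cor:cartan}
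Let $b,b'$ run over the Ulrich basis of $\ff_\alpha$. The inverse of the matrix $\big((-1)^n\langle b\,v_{-\rho},b'^*v_{-\rho}\rangle\big)$ is the graded Cartan matrix of $A_\alpha$. In particular its entries lie in $\BN[q^{\pm1}]$.
\end{corollary}

\begin{example}
Let $\alpha=2\alpha_1+\alpha_2$ in type $A_2$. The simples are $S=P_1^{(2)}\circ P_2$ and $S'=P_2\circ P_1^{(2)}$. Theorem \ref{thm:verma} gives
\[\chi(S,S)=\chi(S',S')=1,\qquad\chi(S,S')=0,\qquad\chi(S',S)=-1.\]
By Corollary \ref{cor:cartan}, $A_\alpha$ is the algebra of triangular $2\times2$ matrices. The module $P_{121}$ has a simple head by Proposition \ref{prop:crystal}(b), so it is the nonsplit extension of $S'$ by $S$. This is the categorical Serre relation of \cite{KQ}.

Thus the core is the endomorphism algebra of $S^{\oplus2}\oplus P_{121}\oplus S'^{\oplus2}$. It has dimension $4+4+1+2+2=13$ and three simple modules, as computed in \cite{HZ}. Passing to the derived core imposes the missing relation $[P_{121}]=[S]+[S']$.
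\end{example}

\subsection{Singular vectors}
Suppose that $\lambda+\rho$ is dominant. Choose a reduced expression $w=s_{i_s}\cdots s_{i_1}$, and put
\[c_k=\big(s_{i_{k-1}}\cdots s_{i_1}(\lambda+\rho),\alpha_{i_k}\big)\ge0,\qquad S_w=P_{i_1}^{(c_1)}\circ\cdots\circ P_{i_s}^{(c_s)}.\]
The module $S_w$ has weight $\lambda-w\cdot\lambda$, where $w\cdot\lambda=w(\lambda+\rho)-\rho$.

\begin{theorem}\label{thm:singular}
The module $S_w$ is simple, and $\sE_i^\lambda S_w=0$ for all $i$. The functor $S_w\circ-$ commutes with the $\sF_i$, and
\[\sE_i^\lambda(S_w\circ N)\cong S_w\circ\sE_i^{w\cdot\lambda}N.\]
It therefore categorifies the embedding $\Delta(w\cdot\lambda)\hookrightarrow\Delta(\lambda)$.
\end{theorem}
\begin{proof}
We have $s_{i_{k-1}}\cdots s_{i_1}(\lambda+\rho)=\lambda+\rho-\sum_{l<k}c_l\alpha_{i_l}$. Hence $m_k=\lambda_{i_k}+1$ for every $k$, and this remains true after deleting the factors with $c_k=0$. So $S_w$ is simple by Theorem \ref{thm:tight}. By \eqref{eq:filtration}, $\sL_iS_w\tw{-\lambda_i-1}$ is filtered by modules of the form $\CO(-1)\boxtimes M$, and so $\sE_i^\lambda S_w=0$. Thus, in \eqref{eq:M1} for $S_w\circ N$, the first term contributes nothing to $\sE_i^\lambda$. The last term contributes $S_w\circ\sE_i^{w\cdot\lambda}N$.
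\end{proof}

\subsection{Irreducible modules}
Suppose now that $\lambda$ is dominant. Let $\mathcal N_\lambda\subset\bigoplus_\alpha\Ul^\gr_\alpha$ be the Serre subcategory generated by the shifts of the simples having $\eps_i>\lambda_i$ for some $i$.

\begin{theorem}\label{thm:weyl}
The functors $\sF_i$ and $\sH_i^1(-,-\lambda_i-1)$ induce exact functors on the quotient by $\mathcal N_\lambda$. They identify its Grothendieck group with the integral form of the irreducible module of highest weight $\lambda$.
\end{theorem}
\begin{proof}
Let $S$ be simple with $\eps_i(S)>\lambda_i$. By Proposition \ref{prop:crystal}(a) and \eqref{eq:epsup}, we have $\eps_i(\sF_jS)>\lambda_i$.

Next let $L$ be a simple test module with $\eps_i(L)\le\lambda_i$. If $j\ne i$, then no word of $L(j)\circ L$ starts with $\lambda_i+1$ copies of $i$, so $\CV_{j,L}(S)=0$. If $j=i$, then $\CV_{i,L}(S)$ is a sum of copies of $\CO(\lambda_i)$ by Lemma \ref{lem:slope}. In both cases \eqref{eq:basechange} shows that $\omega_L$ kills the cohomology of $\sE_jS$. Hence our functors preserve $\mathcal N_\lambda$.

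By \eqref{eq:epsH}, $\sH_i^0(M,-\lambda_i-1)$ lies in $\mathcal N_\lambda$ for every Ulrich module $M$. The long exact sequence in cohomology then shows that $\sH_i^1(-,-\lambda_i-1)$ is exact on the quotient, where it acts on $K_0$ as $e_i$.

Finally, by \eqref{eq:epsup} and the first paragraph of the proof of Theorem \ref{thm:K0},
\[K_0(\mathcal N_\lambda)=\sum_i\sum_{m>\lambda_i}f_i^{(m)}\ff.\]
So the Grothendieck group of the quotient is $\Delta(\lambda)$ modulo the submodule generated by the vectors $f_i^{(m)}v_\lambda$ with $m>\lambda_i$. It is free over $\BZ[q^{\pm1}]$, and over $\BQ(q)$ it is the irreducible module of highest weight $\lambda$.
\end{proof}

\end{document}
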